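# Schinzel's Hypothesis in dimension at least two, and the Hilbert–Schinzel property of finitely generated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Hilbert–Schinzel specialization theorem of Bodin, Dèbes, König and Najib in two directions. First, we allow all variables to be specialized and obtain prime values. In particular, Schinzel's Hypothesis H holds in every finitely generated domain of Krull dimension at least two. Second, we determine which finitely generated domains have the Hilbert–Schinzel property, under a seminormality condition that is vacuous in positive characteristic and in dimension one. They are exactly those that are not proper subrings of finite index of another domain.

## 1. Introduction

Let $Z$ be a domain with fraction field $Q$. Let $t=(t_1,\dots,t_k)$ and $y=(y_1,\dots,y_n)$ be variables, with $k\ge1$ and $n\ge0$. Throughout,
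$$P_1,\dots,P_s\in Z[t,y]\ \text{ are irreducible in }Q[t,y],\qquad P=P_1\cdots P_s .$$
For $m\in Z^k$ we write $P(m)$ for $P(m,y)\in Z[y]$. "Dense" means Zariski-dense. A polynomial is *primitive* if no nonunit of $Z$ divides it. A *fixed divisor* of $P$ is a nonzero nonunit of $Z$ dividing every $P(m)$.

The following three properties concern families with $\deg_yP_i\ge1$ for all $i$.

* $Z$ is *Hilbertian* if there is always a dense set of $m\in Z^k$ for which all $P_i(m)$ are irreducible in $Q[y]$.
* $Z$ has the *Hilbert–Schinzel property* [BDKN] if, whenever $P$ has no fixed divisor, there is a dense set of $m\in Z^k$ for which all $P_i(m)$ are irreducible in $Q[y]$ and primitive.
* $Z$ is *integrally Hilbertian* [BDK] if, moreover, the product $P(m)$ can be made primitive.

Polynomial rings over domains, and infinite finitely generated domains, are Hilbertian [BDN, Theorem 4.6]. "Finitely generated" with no base specified means over $\mathbb Z$.

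### Previous results

The main theorem of Bodin, Dèbes, König and Najib [BDKN] gives the Hilbert–Schinzel property for Hilbertian near UFDs, and for Hilbertian Dedekind domains when $k=1$. (In a *near UFD*, each nonzero nonunit has at least one prime divisor and only finitely many.)

Behajaina, Dèbes and König [BDK] proved that Hilbertian Krull domains, and polynomial rings over arbitrary domains, are integrally Hilbertian. Behajaina, Dèbes and Widmer [BDW] obtained positive density for rings of integers of global fields. Some Hilbertian rings are known to fail the property, such as $\mathbb Z[\sqrt5]$; see [BDKN, §2.4] and [BDK, §2].

The case $n=0$ is Schinzel's Hypothesis for $Z$, and is excluded in [BDKN]. It is known, with irreducible values, for polynomial rings over integrally Hilbertian rings [BDK], extending [BDN]. Those papers also control degrees, which we do not attempt.

### Prime values

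Consider the following hypothesis.

> **(H)** $Z$ is a finitely generated algebra over a Hilbertian subring $R$, and $Q$ is a separable transcendental extension of $K=\operatorname{Frac}R$.

Here $Z$ need not be a polynomial ring, normal, or Noetherian.

Call $f\in Z[y]$ *regular modulo* $\delta$ if multiplication by $f$ is injective on $Z[y]/(\delta)$. Call $P$ *admissible* if, for every nonzero $\delta\in Z$, some value $P(a)$ is regular modulo $\delta$. Over a UFD this is the usual condition that $P$ have no fixed divisor.

**Theorem 1.** *Assume (H), and let $n\ge0$.*

*(a) $P$ is admissible if and only if, for every nonzero $c\in Z$, there is a dense set of $m\in Z^k$ for which all $P_i(m)$ are prime elements of $Z[y]$ not dividing $c$.*

*(b) If $Z$ is a Krull domain or a near UFD and $P$ has no fixed divisor, then all $P_i(m)$ are irreducible in $Z[y]$ for a dense set of $m\in Z^k$.*

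**Corollary 2 (Hypothesis H).** *Let $Z$ be a domain of dimension at least $2$, finitely generated over $\mathbb Z$ or over a perfect field. Let $P_1,\dots,P_s$ be nonconstant prime elements of $Z[t]$. Suppose that no maximal ideal $\mathfrak m$ with $\operatorname{depth}Z_{\mathfrak m}=1$ contains all values of $P$; this is automatic if $Z$ is normal or Cohen–Macaulay. Then $P_1(m),\dots,P_s(m)$ are prime elements of $Z$ for a dense set of $m\in Z^k$.*

For example, in a normal domain of this kind there are infinitely many pairs of primes $m,m+1$, and every element is a sum of two primes. For the single polynomial $P=t$, compare the Bertini irreducibility theorems of [CP].

### The classification

Let $Z$ be finitely generated, with normalization $\bar Z$. Call the associated primes of the $Z$-module $\bar Z/Z$ the *singular primes*. A domain is *seminormal* if it contains every element of its fraction field whose square and cube it contains. Consider the condition

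> **(∗)** $Z_{\mathfrak p}$ is seminormal for every singular prime $\mathfrak p$ whose residue field $\kappa(\mathfrak p)$ is a number field.

**Theorem 3.** *Let $Z$ be an infinite finitely generated domain.*

*(a) If $Z$ is a proper subring of finite index of some domain, then the Hilbert–Schinzel property fails, already for $k=n=s=1$.*

*(b) If $Z$ is not such a subring and satisfies (∗), then $Z$ is integrally Hilbertian. If also $\dim Z\ge2$, the conclusion of Theorem 1(b) holds for every $n\ge0$ and every $P$ without fixed divisor.*

**Corollary 4.** *Let $Z$ be an infinite finitely generated domain.*

1. *If $Z$ is seminormal or has positive characteristic, it has the Hilbert–Schinzel property if and only if it is not a proper subring of finite index of a domain.*
2. *If $\dim Z=1$, it has the property if and only if it is Dedekind. In particular, an order in a number field has the property if and only if it is maximal.*
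3. *If $Z$ is Cohen–Macaulay of dimension at least $3$, or of dimension $2$ and positive characteristic, it is integrally Hilbertian.*

Part 3 applies to every domain $\mathbb Z[x_1,\dots,x_r]/(f)$ with $r\ge3$, however singular. Condition (∗) cannot be dropped from Theorem 3(b); see §7.

Although non-maximal orders fail the original property, they satisfy its prime version, as does every Noetherian Hilbertian ring.

**Theorem 5.** *Let $Z$ be a Noetherian Hilbertian domain. If $\deg_yP_i\ge1$ for all $i$ and $P$ is admissible, then all $P_i(m)$ are prime elements of $Z[y]$ for a dense set of $m\in Z^k$.*

## 2. Preliminaries

We use the following standard facts.

For nonzero elements $f,g$ of a domain, $f$ is regular modulo $g$ if and only if $g$ is regular modulo $f$. In particular, a prime element not dividing $g$ is regular modulo $g$.

If a polynomial over a ring has invertible leading coefficient for some monomial order, the quotient by that polynomial is a free module over the ring.

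For Noetherian $Z$, let $\mathcal D$ be the set of primes with $\operatorname{depth}Z_{\mathfrak p}=1$. Then $Z=\bigcap_{\mathfrak p\in\mathcal D}Z_{\mathfrak p}$. For $\delta\ne0$, the members of $\mathcal D$ containing $\delta$ form the finite set $\mathcal D(\delta)=\operatorname{Ass}(Z/\delta Z)$. A polynomial is regular modulo $\delta$ exactly when it is nonzero modulo each $\mathfrak p\in\mathcal D(\delta)$.

For finitely generated $Z$, maximal ideals have finite residue field and height $\dim Z$. The module $\bar Z$ is finitely generated, and height-one primes of $\bar Z$ contract to height-one primes of $Z$. The group $\bar Z^\times$ is finitely generated [R]. Singular primes belong to $\mathcal D$.

Finally, a group is not a finite union of cosets of subgroups of infinite index (Neumann's lemma [N]).

**Lemma 6.** *(a) Let $\mathfrak p_1,\dots,\mathfrak p_r$ be primes with $Z/\mathfrak p_j$ infinite, and let $\mathfrak a$ be an ideal contained in none of them. Let $f_j(t)$ be a nonzero polynomial over a field containing $Z/\mathfrak p_j$. Then every class $a_0+\mathfrak aZ^k$ contains a point at which no $f_j$ vanishes.*

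*(b) Suppose that for each of finitely many primes, some value of $P$ is nonzero modulo that prime. Then a single value of $P$ is nonzero modulo all of them.*

*Proof.* (a) Each $\mathfrak a\cap\mathfrak p_j$ has infinite index in $\mathfrak a$. By Neumann's lemma there are arbitrarily large finite sets $E\subset\mathfrak a$ that inject into every $Z/\mathfrak p_j$. The polynomial $f_j$ vanishes at no more than $\deg(f_j)|E|^{k-1}$ of the $|E|^k$ points of $a_0+E^k$.

(b) Primes with finite residue ring are maximal. Treat them by the Chinese remainder theorem, and apply (a) to the others, with $\mathfrak a$ the product of these maximal ideals. ∎

**Lemma 7.** *Let $A\subset B$ be domains, with $B$ free of finite rank over $A$. If the norm $g$ of $f\in B$ is prime in $A$, then $f$ is prime in $B$.*

*Proof.* Let $M$ be the matrix of multiplication by $f$, and $M^*$ its adjugate. Then $g$ kills $B/fB=\operatorname{coker}M$.

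This cokernel is torsion-free over $A/gA$. Indeed, if $av=Mw$ with $a\notin gA$, then $aM^*v=gw$. Hence $M^*v=gw'$ for some $w'$, and $v=Mw'$.

Let $\rho\ge1$ be the corank of $M$ over $\kappa=\operatorname{Frac}(A/gA)$. Row operations over the local ring $A_{(g)}$ make $\rho$ rows divisible by $g$. So $g^\rho$ divides $g$ there, and $\rho=1$. Thus $B/fB$ embeds in a one-dimensional $\kappa$-algebra, which is a field. ∎

## 3. Prime values after one localization

The essential point of the next proposition is that $\delta$ is chosen before the residue class.

**Proposition 8.** *Assume (H), and let $0\ne c\in Z$. There is a nonzero $\delta\in cZ$ such that every class $a+\delta^eZ^k$, with $a\in Z^k$ and $e\ge1$, contains a dense set of $m$ for which all $P_i(m)$ are prime in $Z[1/\delta][y]$.*

*Proof.* Choose a separating transcendence basis of $Q/K$ among the generators of $Z$, and adjoin all but one of its elements to $R$. The resulting ring is Hilbertian. We may therefore assume that $Q=K(x)(\omega)$, where $x,\omega\in Z$, $x$ is transcendental over $K$, and $\omega$ is separable over $K(x)$.

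Order monomials lexicographically with $y_1>\dots>y_n>t_1>\dots>t_k$. When $x$ is treated as a variable, it comes last.

*Step 1: choice of $\delta$.* Every nonzero element of $Z$ divides a nonzero element of $R[x]$. We can thus choose $0\ne\delta\in R[x]$ such that, with $A=R[x][1/\delta]$:

* $c$ and the leading coefficients of the $P_i$ divide $\delta$ in $Z$;
* the minimal polynomial of $\omega$ has coefficients in $A$, and $Z\subset A[\omega]$;
* the leading coefficient $r\in R$ of $\delta$ is invertible in $A$.

For the last condition, multiply $\delta$ by its leading coefficient. The ring $B=Z[1/\delta]=A[\omega]$ is free of finite rank over $A$.

If $P_i$ does not involve $t$, then $B[y]/(P_i)$ is free over $B$, so it embeds in $Q[y]/(P_i)$. Such a $P_i$ is already prime in $B[y]$. Assume from now on that each $P_i$ involves $t$, and fix $a$ and $e$.

*Step 2: irreducible norms.* We use the shift familiar from Trager's factorization algorithm [T]. Let $F_i^0\in B[t,y]$ be $P_i(a+\delta^et,y)$ divided by its leading coefficient, which is a unit of $B$. For $w\in R^k$ put $F_i=F_i^0(t+\omega w,y)$. We claim that $w$ can be chosen so that, for each $i$, the conjugates $\sigma F_i$ under the $K(x)$-embeddings $\sigma:Q\to\bar Q$ are pairwise coprime.

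A common factor of $\sigma F_i$ and $\tau F_i$, with $\sigma\ne\tau$, gives an identity
$$E\bigl(t+(\sigma\omega-\tau\omega)w,\,y\bigr)=E'(t,y),$$
where $E,E'$ are monic absolutely irreducible factors of $\sigma F_i^0,\tau F_i^0$. The absolutely irreducible factors of $\sigma F_i^0$ are conjugate over $\sigma Q$, so $E$ involves $t$. It is therefore not invariant under all translations of $t$, and the identity defines a proper closed subset of $\bar Q^k$. There are finitely many such subsets and $R$ is infinite. This proves the claim.

Let $G_i=\prod_\sigma\sigma F_i\in A[t,y]$ be the norm of $F_i$. It is monic. It is also irreducible in $K(x)[t,y]$: one of its irreducible factors is divisible by $F_i$, hence by every $\sigma F_i$, hence by their product.

*Step 3: prime specializations of the norms.* Choose $j$ such that all $G_i^*=\delta^jG_i$ lie in $R[x,t,y]$. By Gauss's lemma, $G_i^*=h_iH_i$, where $h_i\in K[x]$ divides $\delta^j$ and $H_i$ is irreducible in $K[x,t,y]$. Let $D$ exceed $\deg\delta$ and the total degrees of the $G_i^*$, and put
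$$\xi=(x^{D^k},\dots,x^{D^2},x^D).$$
On monomials with all exponents below $D$, the substitution $t=\xi$ is injective and preserves the order. Translation of $t$ by constants preserves leading terms. Consequently, for every $\lambda\in R^k$:

* $g_i=G_i^*(x,\xi+\lambda,y)\in R[x,y]$ has leading coefficient $r^j$;
* $H_i(x,\xi+\lambda,y)$ has degree at least $D$ in $x$, so it does not divide $\delta$.

With $\lambda$ regarded as a tuple of variables, $H_i(x,\xi+\lambda,y)$ is irreducible in $K[\lambda,x,y]$, since it comes from $H_i$ by an invertible change of variables. As $R$ is Hilbertian, these polynomials are all irreducible in $K[x,y]$ for a dense set of $\lambda\in R^k$. For such $\lambda$, each $g_i$ is prime in $K[x,1/\delta][y]$.

The ring $R[1/r][x,y]/(g_i)$ is free over $R[1/r]$. Its localization $A[y]/(g_i)$ is therefore torsion-free over $R$, and embeds in the domain $K[x,1/\delta][y]/(g_i)$. Hence $g_i$ is prime in $A[y]$.

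Up to a unit, $g_i$ is the norm of $F_i(\xi+\lambda,y)$. By Lemma 7, all $P_i(m)$ are prime in $B[y]$ for
$$m=a+\delta^e(\omega w+\xi+\lambda).$$
A dense subset of $K^k$ is dense in $Q^k$, so these points $m$ form a dense set. ∎

Call $b\in Z$ a *$\delta$-unit* if it is invertible in $Z[1/\delta]$. To obtain irreducible values, we shall verify the following condition.

> **(C$_\delta$)** There is a class $a+\delta^eZ^k$ such that, for $m$ in this class, every $\delta$-unit dividing $P(m)$ is a unit of $Z$.

**Lemma 9.** *Suppose that (C$_\delta$) holds for some $\delta$ given by Proposition 8. Then all $P_i(m)$ are irreducible in $Z[y]$ for a dense set of $m$. If all $\deg_yP_i\ge1$, we may also require that the $P_i(m)$ be irreducible in $Q[y]$ and that $P(m)$ be primitive.*

*Proof.* Take $m$ in the class with all $P_i(m)$ prime in $Z[1/\delta][y]$. If $P_i(m)$ is a product of two elements of $Z[y]$, one of them is a $\delta$-unit, hence a unit.

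For the last assertion, discard a hypersurface so that all $P_i(m)$ have positive degree. These primes divide no nonzero constant. They therefore remain prime in $Q[y]$, and any constant dividing their product is a $\delta$-unit. ∎

## 4. Proofs of Theorem 1, Corollary 2 and Theorem 5

*Proof of Theorem 1(a).* A product of primes not dividing $c$ is regular modulo $c$, so admissibility is necessary.

Conversely, take $\delta\in cZ$ from Proposition 8, and choose $a$ with $P(a)$ regular modulo $\delta$. For $m\in a+\delta Z^k$ as in that proposition, each $P_i(m)$ is regular modulo $\delta$. So $\delta$ is regular modulo $P_i(m)$, and $Z[y]/(P_i(m))$ embeds in the domain $Z[1/\delta][y]/(P_i(m))$. Thus $P_i(m)$ is prime and does not divide $c$. ∎

*Proof of Theorem 1(b).* We verify (C$_\delta$) for every $\delta\ne0$.

If $Z$ is a near UFD, Lemma 6(b) gives $a$ such that no prime divisor of $\delta$ divides $P(a)$. Every nonunit $\delta$-unit is divisible by such a prime, so the class $a+\delta Z^k$ works.

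Let $Z$ be Krull. Extend each valuation $v_{\mathfrak p}$ to polynomials by taking the minimum over coefficients. For each height-one prime $\mathfrak p\ni\delta$, put $\mu_{\mathfrak p}=\min_a v_{\mathfrak p}(P(a))$. If $Z/\mathfrak p$ is finite, this minimum is attained on a class modulo a power of $\mathfrak p$. Otherwise it equals $v_{\mathfrak p}(P)$, and is attained off the zeros of a nonzero polynomial over $\kappa(\mathfrak p)$. By the Chinese remainder theorem and Lemma 6(a), a single $a$ attains all the minima.

Take $e>\max\mu_{\mathfrak p}$ and $m\in a+\delta^eZ^k$. A $\delta$-unit dividing $P(m)$ has valuation at most $\mu_{\mathfrak p}$ at these primes, and zero at the other height-one primes. So it divides every value of $P$, and is a unit. ∎

*Proof of Corollary 2.* Hypothesis (H) holds. If $Z$ is finitely generated over $\mathbb Z$ of characteristic zero, take $R=\mathbb Z$. Otherwise $Z$ is finitely generated over a perfect field $F$; take $R=F[x_1]$, where $x_1\in Z$ belongs to a separating transcendence basis.

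Each $P_i$ divides no nonzero constant. It is therefore irreducible in $Q[t]$ and nonzero modulo every $\mathfrak p\in\mathcal D$. If $\mathfrak p$ is not maximal, then $Z/\mathfrak p$ is infinite, so some value of $P$ lies outside $\mathfrak p$. If $\mathfrak p$ is maximal, this holds by assumption. By Lemma 6(b), $P$ is admissible, and Theorem 1(a) applies. ∎

*Proof of Theorem 5.* Fix $0\ne g\in Z[t]$. We must find a suitable $m$ with $g(m)\ne0$.

Choose $a$ with $g(a)\ne0$ and all $\deg_yP_i(a)\ge1$. Let $\delta_0$ be a nonzero coefficient of $P(a)$, and choose $b_0$ with $P(b_0)$ regular modulo $\delta_0$.

For new variables $T$ and $v=(v_1,\dots,v_k)$, the polynomial $P_i(a+Tv,y)$ is irreducible over $Q$. Indeed, it is irreducible after inverting $T$, and $T$ does not divide it. Substitute $v=b_0-a+\delta_0v'$ and apply Hilbertianity to $v'$. This gives $b\equiv b_0\pmod{\delta_0}$ such that all
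$$F_i(T,y)=P_i(a+T(b-a),y)$$
are irreducible in $Q[T,y]$. The $y$-coefficients of $F=\prod F_i$ are then coprime in $Q[T]$. So the ideal they generate in $Z[T]$ contains some nonzero $\delta\in Z$.

For $\mathfrak p\in\mathcal D(\delta)$, either $F(0)$ or $F(1)$ is nonzero modulo $\mathfrak p$: the first if $\delta_0\notin\mathfrak p$, the second otherwise. Lemma 6(b) gives a class $\tau_0+\delta Z$ on which $F(\tau)$ is nonzero modulo all $\mathfrak p\in\mathcal D(\delta)$. By the choice of $\delta$, it is then nonzero modulo all $\mathfrak p\in\mathcal D$.

By Hilbertianity, choose $\tau$ in this class with all $F_i(\tau)$ irreducible in $Q[y]$ and with $g(a+\tau(b-a))\ne0$. Each $F_i(\tau)$ is regular modulo every nonzero constant. Hence $Z[y]/(F_i(\tau))$ embeds in the domain $Q[y]/(F_i(\tau))$. ∎

## 5. Proof of Theorem 3(b)

In §§5–6, $Z$ is an infinite finitely generated domain, and $U=\bar Z^\times$.

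If $Z$ is a proper subring of finite index of a domain, that domain lies in $\bar Z$. Then $\bar Z/Z$ has a nonzero finite submodule, so some singular prime is maximal. Conversely, let $\mathfrak m$ be a maximal singular prime, and put
$$Z'=\{u\in\bar Z:u\mathfrak m\subset Z\}. \tag{1}$$
For $u\in Z'$ we have $u\mathfrak m\subset Z\cap\mathfrak m\bar Z=\mathfrak m$. Thus $Z'$ is a ring strictly containing $Z$, the set $\mathfrak m$ is an ideal of it, and $Z'/\mathfrak m$ is finite. So *the hypothesis of Theorem 3(a) says exactly that some singular prime is maximal.*

In this section we assume (∗), and that no singular prime is maximal. If $\dim Z=1$, then $Z=\bar Z$ is a Hilbertian Krull domain, and is integrally Hilbertian by [BDK, Theorem 1.3]. So let $\dim Z\ge2$; then (H) holds.

The difficulty in proving (C$_\delta$) is that an element of $Z$ can have infinitely many nonassociate divisors, differing by elements of $U$. We must exclude them all at once.

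### 5.1. Avoiding roots

Let $\mathfrak p$ be a non-maximal prime, and $\Omega$ an algebraic closure of $\kappa(\mathfrak p)$. Call a set of nonzero polynomials in $\Omega[T]$ *small at* $\mathfrak p$ if there are an integer $h$ and a finitely generated group $\Delta\subset\Omega^\times$ such that every member has the form
$$\sum_{l=1}^{g}r_lu_lT^{j_l},\qquad g\le h,\quad 0\le j_l\le h,\quad u_l\in\Delta,\quad r_l\in\mathbb Z. \tag{2}$$
If $\kappa(\mathfrak p)$ is a number field, we also require all $r_l=1$. The exponents $j_l$ may repeat. Finite sets of nonzero polynomials are small, and so are finite unions of small sets.

**Proposition 10.** *Given finitely many non-maximal primes and a small set at each, there is $\alpha\in Z$ whose image at each prime is not a root of any polynomial in the corresponding set.*

*Proof.* Divide the primes into three types according to their residue fields: (I) number fields, (II) other fields of characteristic zero, (III) fields of positive characteristic. In types II and III, the residue field is transcendental over its prime field.

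Let $\mathfrak a$ be the intersection of the primes of type I, with $\mathfrak a=Z$ if there are none. A prime $\mathfrak p$ of type II or III contains no prime of type I. So the image of $\mathfrak a$ in $Z/\mathfrak p$ is a nonzero ideal, and contains a transcendental element together with its powers. The elements of $\mathfrak a$ with algebraic image therefore form a subgroup of infinite index. By Neumann's lemma, some $x\in\mathfrak a$ has transcendental image at all primes of types II and III.

We take
$$\alpha=(x+\ell)^C(1+\epsilon_1x+\dots+\epsilon_Nx^N),\qquad\epsilon_i\in\{0,1\}.$$
We choose first a large prime number $\ell$, then a large $C$, and finally $N$ and the $\epsilon_i$. The arguments for types I and II hold for all $N$ and $\epsilon_i$.

*Type I.* The image of $\alpha$ is $\ell^C$. For large $\ell$, the elements of $\Delta$ are units at a place of $\mathbb Q(\Delta)$ above $\ell$. Suppose that (2) vanishes at $\ell^C$, and partition the sum into minimal vanishing subsums. Since the polynomial is nonzero, some subsum involves two different exponents $j_l$. The ratio of the corresponding terms has valuation at least $C$ in absolute value.

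The $S$-unit theorem of Evertse [E] and van der Poorten–Schlickewei states that, in a finitely generated multiplicative group of algebraic numbers, there are only finitely many minimal vanishing sums of bounded length, up to scaling. Applied to the group generated by $\Delta$ and $\ell$, it gives a contradiction for large $C$.

*Type II.* We use Wronskians, as in [BM]. Complete $x$ to a transcendence basis of $\kappa(\mathfrak p)$. Let $F\subset\Omega$ be the algebraic closure of the field generated by the other basis elements. Then $F(x,\Delta)$ is a function field in one variable over $F$. For all but finitely many $\ell$, it embeds in $F((z))$, where $z=x+\ell$, with $\Delta\subset F[[z]]^\times$.

We claim that the nonzero $F$-linear combinations of at most $h$ elements of $\Delta$ have $z$-adic order bounded by some $C_0$.

The logarithmic derivatives $u'/u$, for $u\in\Delta$, lie in a finite-dimensional $F$-space. By induction, so do the quotients $u^{(i)}/u$ for $i<h$. Hence so do the normalized Wronskians
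$$\operatorname{Wr}(u_1,\dots,u_g)/(u_1\cdots u_g),\qquad g\le h,\quad u_l\in\Delta.$$
The nonzero elements of a finite-dimensional space have only finitely many orders. So the nonzero Wronskians have bounded order. Now write a nonzero combination as $f=\sum_{l=1}^g c_lu_l$, with the $u_l$ linearly independent and $c_1\neq 0$. Then
$$\operatorname{Wr}(f,u_2,\dots,u_g)=c_1\operatorname{Wr}(u_1,\dots,u_g)\ne0,$$
and the left side has order at least $\operatorname{ord}f-(g-1)$. This proves the claim.

Take $C>C_0$. The image of $\alpha$ is nonzero, of order at least $C$. If $\sum c_jT^j$ belongs to the small set, its nonzero coefficients have orders in $[0,C_0]$. The nonzero terms $c_j\alpha^j$ thus have distinct orders, and their sum is nonzero.

*Type III.* Let $p$ be the characteristic. The choices of the $\epsilon_i$ give $2^N$ distinct elements of $\mathbb F_p[x]$, of degree at most $N+C$. We show that the members of the small set have altogether only polynomially many roots, as a function of $D$, among the elements of $\mathbb F_p[x]$ of degree at most $D$. For large $N$, one choice of the $\epsilon_i$ then works at all primes of type III.

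We use Cartier operators, following Derksen [D] and Adamczewski–Bell [AB]. Enlarge $\Delta$ to contain $\mathbb F_p^\times$, so that we may assume $r_l=1$. Let $\gamma_1,\dots,\gamma_d$ generate $\Delta$, and put $L=\mathbb F_p(x,\Delta)$. For a basis $(e_i)$ of $L/L^p$, define additive maps $\pi_i:L\to L$ by $f=\sum e_i\pi_i(f)^p$. They satisfy $\pi_i(fw^p)=\pi_i(f)w$.

Every monomial is a $p$-th power of a monomial times a monomial with exponents below $p$. Hence $A_0=\mathbb F_p[x,\gamma_1,\dots,\gamma_d]$ contains some $b\ne0$ with $\pi_i(A_0)\subset b^{-1}A_0$ for all $i$. It follows that $A_0[1/b]$ is stable under the $\pi_i$. Let $V_\nu$ be the $\mathbb F_p$-span of the monomials of degree at most $\nu$ in $x,\gamma_1,\dots,\gamma_d,1/b$. The same decomposition gives $\pi_i(V_\nu)\subset V_{c+\nu/p}$ for a constant $c$. Put $V=V_{(d+1)p}$. For large $\nu$, the finite set $W=V_\nu$ satisfies
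$$1\in W,\qquad \pi_i(VW)\subset W\quad\text{for all }i.$$

Let $q=p^e$ be the least power of $p$ exceeding $hD$. A monomial in $x$ and the $\gamma_i$ with exponents in $[0,q)$ has the form $v_0v_1^p\cdots v_{e-1}^{p^{e-1}}$, with $v_i\in V$. So every composite $\pi$ of $e$ of the operators maps it into $W$.

In (2), write $u_l=\tilde u_lw_l^q$, where $w_l\in\Delta$ and $\tilde u_l$ is a monomial in the $\gamma_i$ with exponents in $[0,q)$. An element $\beta\in\mathbb F_p[x]$ of degree at most $D$ is a root if and only if
$$\sum_l\pi(\tilde u_l\beta^{j_l})\,w_l=0\quad\text{for every such composite }\pi.$$
Each $\pi(\tilde u_l\beta^{j_l})$ lies in $W$. The set of these roots is therefore determined by $g$, the $j_l$, the $\tilde u_l$, and the subset
$$\Bigl\{(c_l)\in W^g:\ \sum c_lw_l=0\Bigr\}$$
of the fixed finite set $W^g$. There are thus $O(q^{dh})=O(D^{dh})$ possible root sets, each with at most $h$ elements. ∎

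### 5.2. Units of the normalization

**Proposition 11.** *Let $\mathcal F\subset\bar Z[T]$ be finite. There are small sets $\mathcal S_{\mathfrak p}$ at the singular primes with the following property. If $u\in U$, $f\in\mathcal F$ and $\alpha\in Z$ satisfy $uf(\alpha)\in Z$ and $uf\notin Z[T]$, then for some singular $\mathfrak p$ the image of $\alpha$ is a root of a member of $\mathcal S_{\mathfrak p}$.*

*Proof.* Put $M=\bar Z/Z$. For each singular $\mathfrak p$ we choose an ideal $J$ of $\bar Z_{\mathfrak p}$ such that the map
$$M_{\mathfrak p}\longrightarrow M(\mathfrak p):=\bar Z_{\mathfrak p}/(Z_{\mathfrak p}+J)$$
is injective on the submodule killed by $\mathfrak p$. That submodule has finite length, so $J=\mathfrak p^e\bar Z_{\mathfrak p}$ works for large $e$, by Krull's intersection theorem. We make this choice unless $\kappa(\mathfrak p)$ is a number field.

In the number field case we take for $J$ the Jacobson radical. To check injectivity, let $b\in J$ satisfy $\mathfrak pb\subset Z_{\mathfrak p}$. Then $\mathfrak pb\subset\mathfrak pZ_{\mathfrak p}$, so $\mathfrak pZ_{\mathfrak p}$ is an ideal of $Z_{\mathfrak p}[b]$ with Artinian quotient. The element $b$ lies in every maximal ideal of this quotient. So all sufficiently high powers of $b$ lie in $Z_{\mathfrak p}$. By (∗) and descending induction on the exponent, $b\in Z_{\mathfrak p}$.

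If $uf\notin Z[T]$, the submodule of $M$ generated by its coefficients contains an element whose annihilator is a singular prime $\mathfrak p$. So $uf$ has nonzero image in $M(\mathfrak p)[T]$. It suffices to construct a small set for the pairs $(u,f)$ with this property at a fixed $\mathfrak p$.

If $\kappa(\mathfrak p)$ is a number field, fix a basis of the linear forms on $M(\mathfrak p)$. Applying a suitable one to the coefficients of $uf$ gives a nonzero polynomial, which vanishes at the image of $\alpha$ whenever $uf(\alpha)\in Z$. Each form is an $\Omega$-linear combination of the $\kappa(\mathfrak p)$-algebra maps $\chi:\bar Z_{\mathfrak p}/J\to\Omega$, because this algebra is étale. The coefficients of the polynomial are thus fixed linear combinations of the $\chi(u)$. Since $U$ is finitely generated, these polynomials form a small set.

In the remaining cases, choose a faithfully flat local extension $Z_{\mathfrak p}/\mathfrak p^eZ_{\mathfrak p}\to\Lambda$, with $\Lambda$ Artinian of residue field $\Omega$ [EGA, $0_{\rm III}$, 10.3.1]. Put $S=\bar Z\otimes_Z\Lambda$ and $M'=M\otimes_Z\Lambda$, with projection $\rho:S\to M'$. Fix a composition series $(M_j)$ of $M'$, and $\Lambda$-linear maps $\psi_j:M_j\to\Omega$ with kernel $M_{j-1}$.

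Write $f=\sum c_iT^i$. By faithful flatness, not all $\rho(uc_i)$ vanish. Take $j$ minimal such that $M_j$ contains them all. Then
$$\sum_i\psi_j(\rho(uc_i))\,T^i$$
is nonzero, and vanishes at the image of $\alpha$ whenever $uf(\alpha)\in Z$.

It remains to prove the following, for fixed $j$ and $c\in\bar Z$: the values $\theta(u)=\psi_j(\rho(uc))$, where defined, are integer combinations of boundedly many elements of a fixed finitely generated subgroup of $\Omega^\times$. Write $S=\prod S_i$ with $S_i$ local, and let $\chi_i:U\to\Omega^\times$ be the residue characters.

*Characteristic zero.* Choose a coefficient field $\Omega\subset\Lambda$, and extend $\psi_j$ to an $\Omega$-linear form on $M'$. Write $u=\prod g_\nu^{n_\nu}$ in fixed generators of $U$. Its component in $S_i$ is $\chi_i(u)\exp(\sum_\nu n_\nu z_{i\nu})$, with fixed nilpotents $z_{i\nu}$. Hence
$$\theta(u)=\sum_i\chi_i(u)\,q_i\bigl((n_\nu)\bigr)$$
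for fixed polynomials $q_i$ over $\Omega$. The monomials in the $n_\nu$ are integers, so this has the required form.

*Characteristic $p$.* Choose $\mu\ge1$ with $p^\mu\Lambda=0$. Then $\Lambda$ is an algebra over the ring $W_\mu(\Omega)$ of Witt vectors of length $\mu$, compatibly with the residue maps. The ring $W_\mu(\Omega)$ is self-injective, and $z\mapsto p^{\mu-1}[z]$ identifies $\Omega$ with its socle; brackets denote Teichmüller lifts. So $\psi_j$ extends to a $W_\mu(\Omega)$-linear map $M'\to W_\mu(\Omega)$.

Choose a power $q$ of $p$ that kills all the groups $1+\operatorname{rad}(S_i)$. Write $u=u_0w^q$, with $w\in U$ and $u_0$ in a fixed finite set. The component of $w^q$ in $S_i$ is $[\chi_i(w)^q]$. Therefore
$$p^{\mu-1}[\theta(u)]=\sum_i[\chi_i(w)^q]\,\beta_i,$$
where the $\beta_i\in W_\mu(\Omega)$ depend only on $u_0$. Comparing last Witt coordinates expresses $\theta(u)^{p^{\mu-1}}$ as one of finitely many fixed polynomials over $\Omega$ in the $\chi_i(w)$. Taking $p^{\mu-1}$-th roots is an automorphism of $\Omega$, so $\theta(u)$ again has the required form. ∎

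### 5.3. End of the proof

Let $P$ have no fixed divisor. Choose $\delta$ in Proposition 8 with $\delta\bar Z\subset Z$. By Lemma 9, it suffices to verify (C$_\delta$).

Let $\mathfrak P$ range over the height-one primes of $\bar Z$ containing $\delta$. Their contractions to $Z$ are not maximal, since $\dim Z\ge2$.

Let $\mathcal B$ be the set of $\delta$-units $b$ with $P/b\in\bar Z[t,y]$. They satisfy $0\le v_{\mathfrak P}(b)\le v_{\mathfrak P}(P)$, and have valuation zero at the other height-one primes. So $\mathcal B\subset b_1U\cup\dots\cup b_rU$ for some $b_l\in\mathcal B$.

Choose $D>\deg P$, and put $\xi(T)=(T,T^D,\dots,T^{D^{k-1}})$. Then $P(\xi(T),y)$ has the same nonzero coefficients as $P$. Let $\mathcal F\subset\bar Z[T]$ consist of the $y$-coefficients of all the $P(\xi(T),y)/b_l$.

For $\alpha\in Z$, the equality $v_{\mathfrak P}(P(\xi(\alpha)))=v_{\mathfrak P}(P)$ holds unless the image of $\alpha$ is a root of one fixed nonzero polynomial over $\kappa(\mathfrak P)$. This polynomial forms a small set at $\mathfrak P\cap Z$. Propositions 10 and 11 therefore give $\alpha\in Z$ such that, with $a=\xi(\alpha)$:

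1. $v_{\mathfrak P}(P(a))=v_{\mathfrak P}(P)$ for all $\mathfrak P$;
2. for $u\in U$ and $f\in\mathcal F$, if $uf(\alpha)\in Z$ then $uf\in Z[T]$.

Take $e>\max v_{\mathfrak P}(P)$. Let $m\in a+\delta^eZ^k$, and let $b$ be a $\delta$-unit dividing $P(m)$. By property 1,
$$v_{\mathfrak P}(b)\le v_{\mathfrak P}(P(m))=v_{\mathfrak P}(P)\le e-1.$$
Thus $b\in\mathcal B$, and $\delta^e/b\in\delta\bar Z\subset Z$. Hence $b$ divides $P(a)$ in $Z[y]$. Write $1/b=u/b_l$ with $u\in U$. Property 2 now shows that $b$ divides $P$ in $Z[t,y]$. Since $P$ has no fixed divisor, $b$ is a unit. ∎

## 6. Proofs of Theorem 3(a) and Corollary 4

Let $\mathfrak m$ be a maximal singular prime, and define $Z'$ by (1). We have $Z'\subset Z_{\mathfrak p}$ for all primes $\mathfrak p\ne\mathfrak m$, and
$$Z'=Z'_{\mathfrak m}\cap\bigcap_{\mathfrak p\in\mathcal D\setminus\{\mathfrak m\}}Z_{\mathfrak p}. \tag{3}$$
Indeed, an element of the right side multiplies $\mathfrak m$ into $\mathfrak m$, and so is integral over $Z$.

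**Lemma 12.** *There are an irreducible $f\in Z$ and a nonzero $c\in\mathfrak m$ with $f/c\in Z'\setminus Z$.*

*Proof.* Fix a maximal ideal $\mathfrak M$ of $\bar Z$ above $\mathfrak m$. Choose $u_0\in Z'\setminus Z$ outside $\mathfrak M$, adding $1$ if necessary.

We shall find $0\neq c\in\mathfrak m$ and $u\in Z'\setminus Z$ such that either $cu$ is irreducible in $Z$, or $cu=ab$ in $Z$ with $a$ irreducible and $a/c\in Z'$. In the first case take $f=cu$. In the second take $f=a$; here $a/c\notin Z$, since $u=b(a/c)$.

*Case $\dim Z=1$.* The group $\operatorname{Pic}Z$ is a quotient of the ray class group of $\bar Z$ modulo the conductor. It is finite, and by Chebotarev's theorem each class contains infinitely many invertible maximal ideals.

Let $v$ be the valuation at $\mathfrak M$. Call an element of $Z$ *$\mathfrak m$-primary* if $\mathfrak m$ is the only maximal ideal containing it. Such elements exist because $\operatorname{Pic}Z$ is finite. Choose one, $c$, with $v(c)$ minimal. Every $\mathfrak m$-primary element of valuation $v(c)$ is irreducible, since its nonunit divisors are $\mathfrak m$-primary.

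Consider the invertible fractional ideal that is generated by $u_0$ at $\mathfrak m$ and is trivial elsewhere. Multiply it by an invertible maximal ideal $\mathfrak q\ne\mathfrak m$ in the inverse class, and let $u$ generate the product. Then $u\in u_0Z_{\mathfrak m}^\times$, so $u\in Z'\setminus Z$ and $v(u)=0$.

Suppose that $cu=ab$ with nonunits $a,b\in Z$. The element $cu$ is a uniformizer at $\mathfrak q$, and is a unit away from $\mathfrak m$ and $\mathfrak q$. So one factor, say $a$, is $\mathfrak m$-primary. Minimality gives $v(a)=v(c)$ and $v(b)=0$. Thus $a$ is irreducible and $b\notin\mathfrak m$. The element $a/c=u/b$ lies in $Z'_{\mathfrak m}$ and is a unit at the other primes. By (3) it lies in $Z'$.

*Case $\dim Z\ge2$.* Choose $0\ne c\in\mathfrak m$ with $c\bar Z$ maximal among the ideals generated by one element of $\mathfrak m$. Every $a\in\mathfrak m$ with $a\bar Z=c\bar Z$ is irreducible in $Z$.

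Apply Proposition 8 to the polynomial $cu_0+ct$, obtaining $\delta\in cZ$. By the Chinese remainder theorem and Lemma 6(a), there is $m_0\in\mathfrak m$ such that $u_0+m_0$ is a unit of $Z_{\mathfrak p}$ for every $\mathfrak p\in\mathcal D(\delta)\setminus\{\mathfrak m\}$. Choose $m\in m_0+\delta Z$ such that $cu$ is prime in $Z[1/\delta]$, where $u=u_0+m$. Then $u\in Z'\setminus Z$ and $u\notin\mathfrak M$.

Suppose that $cu=ab$ with nonunits $a,b\in Z$. One factor, say $a$, is a $\delta$-unit. The element $\varepsilon=c/a=b/u$ lies in $Z_{\mathfrak p}$ for every $\mathfrak p\in\mathcal D\setminus\{\mathfrak m\}$, because $a$ or $u$ is a unit there. If $a\notin\mathfrak m$, then $\varepsilon\in\mathfrak m$, contradicting the irreducibility of $c$. So $a\in\mathfrak m$.

Height-one primes of $\bar Z$ contract to members of $\mathcal D\setminus\{\mathfrak m\}$, so $\varepsilon\in\bar Z$. By maximality, $a\bar Z=c\bar Z$. Thus $a$ is irreducible and $\varepsilon\in U$.

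Now $b=\varepsilon u\notin\mathfrak M$, so $a/c=u/b\in Z'_{\mathfrak m}$. For $\mathfrak p\in\mathcal D\setminus\{\mathfrak m\}$, the element $\varepsilon\in Z_{\mathfrak p}$ is invertible in an integral extension, hence in $Z_{\mathfrak p}$. By (3), $a/c=\varepsilon^{-1}\in Z'$. ∎

*Proof of Theorem 3(a).* Take $f$ and $c$ from Lemma 12, and put $u=f/c$. There is $w\in Z'\setminus Z$ with $uw\in Z$. If $u$ is invertible in the finite ring $Z'/\mathfrak m$, lift its inverse. Otherwise lift a nonzero element that annihilates it. In both cases the class of $w$ lies outside the subfield $Z/\mathfrak m$.

Let $q=|Z/\mathfrak m|$ and $0\ne\mu\in\mathfrak m$. As in [BDKN, §2.4], we use a power of $t$ to separate residue classes. Put
$$P(t,y)=f\cdot\Bigl(\bigl(t^{q-1}+w(1-t^{q-1})\bigr)y+\mu\Bigr).$$
This lies in $Z[t,y]$, since $fw=c(uw)$. It is irreducible in $Q[t,y]$, being linear in $y$ with constant term in $Q^\times$.

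We have $P(1)=f(y+\mu)$ and $P(0)=f(wy+\mu)$. A fixed divisor would be associate to the irreducible element $f$ and would divide $fw$. This would force $w\in Z$, so there is no fixed divisor.

If $m\notin\mathfrak m$, then $w(1-m^{q-1})\in\mathfrak m$, so $f$ divides $P(m)$. If $m\in\mathfrak m$, then $um^{q-1}$, $uw$ and $u\mu$ lie in $Z$, so $c$ divides $P(m)$. No value of $P$ is primitive. ∎

*Proof of Corollary 4.* In part 1, (∗) holds, since seminormality is preserved by localization and number fields have characteristic zero. In dimension one, every singular prime is maximal, and one exists unless $Z=\bar Z$. In part 3, singular primes have height one, so their residue fields are neither finite nor number fields. Theorem 3 gives all three assertions. ∎

## 7. The hypotheses

**Dimension.** Corollary 2 is false in dimension one. By an example of Swan [S], $t^8+x^3$ takes no prime value on $\mathbb F_2[x]$. We prove nothing about the classical Hypothesis H over $\mathbb Z$.

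**The Hilbertian base.** In Theorem 1, one cannot replace (H) by the assumption that $Z$ itself is Hilbertian of dimension two. Over the UFD $\mathbb Z_p[x]$, with $\mathbb Z_p$ the $p$-adic integers, the polynomial $x(x-1)+pt$ has no fixed divisor. By Hensel's lemma, each of its values has a monic linear factor with nonunit cofactor.

**Condition (∗).** Put $z=x-1$ and $Z=\mathbb Z+z^2\mathbb Z[x^{\pm1}]$. Then $\bar Z=\mathbb Z[x^{\pm1}]$ and $\bar Z/Z\cong\mathbb Z$. So $Z$ is finitely generated, by the Artin–Tate lemma, and is not a proper subring of finite index of any domain. Consider
$$P=z^2\bigl((1+zt)y+z^2\bigr).$$
The element $z^2$ is irreducible in $Z$ and does not divide $z^2x$. Taking $t=0$ and $t=1$ shows that $P$ has no fixed divisor. But every $m\in Z$ is congruent modulo $z^2\bar Z$ to some $\nu\in\mathbb Z$, and then $1+zm\equiv x^\nu\pmod{z^2\bar Z}$. Hence the nonunit $z^2x^\nu$ divides $P(m)$, and the Hilbert–Schinzel property fails.

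On the other hand, $\mathbb Z[x^2,x^3]$ violates (∗) but is integrally Hilbertian. Here $U=\{\pm1\}$, so the composition series construction in Proposition 11 yields a finite set of polynomials, and §5 applies. Both outcomes therefore occur when (∗) fails. We do not classify that remaining case.
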